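# On Shortest Paths, Spanners and Tours in Randomly Embedded Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ random points in the unit cube, each pair being joined with probability $p$ by an edge whose length is their Euclidean distance. For all $p\to0$ with $np\to\infty$, we find the asymptotic value of the excess of the graph distance over the Euclidean distance. We deduce the asymptotic size of the sparsest spanner, which disproves a conjecture of Frieze and Pegden. We also prove, in a stronger form, their conjecture on the length of the shortest tour.

## 1 Introduction

Let $x_1,\dots,x_n$ be independent and uniform in $Q=[0,1]^d$, where $d\ge2$ is fixed. Form a graph $G$ on $\{1,\dots,n\}$ by joining each pair with probability $p=p(n)$, independently of the other pairs and of the points. An edge $ij$ has length
$$r_{ij}:=\|x_i-x_j\|,$$
and $D_{ij}$ denotes the length of a shortest path from $i$ to $j$ in $G$. We are primarily interested in how far $D_{ij}$ is from $r_{ij}$. We assume throughout that
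$$p\to0,\qquad \lambda:=np\to\infty. \tag{1}$$

### 1.1 Related work

Mehrabian and Wormald [13] showed, for $d=2$, that $\max D_{ij}/r_{ij}$ diverges unless $p$ is very close to 1.

Frieze and Pegden [9] studied the additive error. They proved that $D_{12}\to\infty$ if $\lambda\ll\log^d n/(\log\log n)^{2d}$, and that $D_{ij}=r_{ij}+o(1)$ for all pairs if $\lambda\gg\log^dn$. They asked for the precise threshold, for the behavior in between, and for the distribution of the edge lengths along a shortest path.

In the same paper they showed that the shortest Hamilton cycle has length of order $n^{1-1/d}p^{-1/d}$ once $\lambda\ge K\log n$, for a large constant $K$. They obtained an asymptotic formula for constant $p$, extending the Beardwood–Halton–Hammersley theorem, and conjectured one for $p=n^{-a}$, $0<a<1$.

For $s>1$, an *$s$-spanner* of $G$ is a spanning subgraph in which no distance is more than $s$ times the distance in $G$. For $d=2$, Frieze and Pegden [10] constructed $(1+\varepsilon)$-spanners with $O_{\varepsilon,\theta}(np^{-\theta})$ edges on average, for any $\theta>0$ with $np^{1+\theta}\to\infty$. They showed that $\Omega(n\varepsilon^{-1/2})$ edges are needed if $np^2\to\infty$. Closing this gap is their main open problem, and they conjectured that $O_\varepsilon(n)$ edges suffice.

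When the edge lengths are independent, shortest paths are analyzed by growing a branching process from each endpoint; see Bhamidi, van der Hofstad and Hooghiemstra [4]. We use that scheme, together with the exponential tilting of branching random walks [5] and the device of leading a path through a row of balls centered on a segment, as in [3, 9].

### 1.2 Our contribution

In Section 2 we determine $D_{12}-r_{12}$ up to a factor $1+o(1)$ in the whole range (1), and we describe the shortest path. In Section 3 we determine the size of the sparsest spanner to the same precision. Section 4 gives the asymptotic length of the shortest tour. Section 5 lists what remains open, and the proofs are in Section 6.

### 1.3 The effective distance

Let $\nu_d$ be the volume of the unit ball, and set
$$A=d!\,\nu_d,\qquad \gamma=\frac{d+1}{2d},\qquad L=\log\frac1p,\qquad \kappa=\frac{L}{(A\lambda)^{1/d}}.$$
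The results on distances and spanners are expressed in terms of
$$\tau(r):=\max_{0\le t\le1}\big\{rt+\kappa(1-t^2)^\gamma\big\}. \tag{2}$$
For $r>0$ the maximizer is unique and lies in $(0,1)$. We write *whp* for "with probability tending to one", and $o_P(1)$ for a quantity tending to zero in probability.

## 2 Distances

**Theorem 1.** *Assume (1), and condition on $x_1=u$ and $x_2=v$. Let $r=\|v-u\|$ and $e=(v-u)/r$. Uniformly over $u\ne v$ in any compact subset of $(0,1)^d$,*
$$D_{12}-r=(1+o_P(1))\,(\tau(r)-r). \tag{3}$$
*Moreover, let $z_1,\dots,z_k$ be the edge vectors of the shortest path from 1 to 2. Let $t$ be the maximizer in (2), and $\alpha=(A\lambda)^{1/d}(1-t^2)^{-\gamma}$. Then, for any measurable functions $f_n:\mathbb R^d\to[-1,1]$,*
$$k=(1+o_P(1))\frac Ld,\qquad \frac1k\sum_{i=1}^kf_n(z_i)=\int f_n(z)\,\lambda \exp\big(-\alpha(\|z\|-t\langle z,e\rangle)\big)\,dz+o_P(1). \tag{4}$$

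For fixed $r$ there are three regimes.

- If $\lambda\ll\log^dn$, then $D_{12}\sim(A\lambda)^{-1/d}\log n\to\infty$.
- If $\lambda\sim c\log^dn$, then $D_{12}$ converges to the value of (2) at $\kappa=(Ac)^{-1/d}$, which is finite and larger than $r$.
- If $\lambda\gg\log^dn$, expanding (2) near $t=1$ gives
$$D_{12}-r\sim\frac{d-1}{2d}\Big(\frac{d+1}{dr}\Big)^{\frac{d+1}{d-1}}\Big(\frac{\log^d(1/p)}{A\,np}\Big)^{\frac2{d-1}}.$$

The threshold is therefore $p\asymp\log^dn/n$. The number of edges on the shortest path obeys the same formula in all three regimes. At the threshold we can also treat all pairs at once.

**Corollary 1.** *If $\lambda/\log^dn\to c\in(0,\infty)$, then $\max_{i,j}\,(D_{ij}-\tau(r_{ij}))\le o_P(1)$, and $\max_{i,j}D_{ij}=\tau(\sqrt d)+o_P(1)$.*

## 3 Spanners

For $s>1$, define
$$\rho_s:=\max_{0\le t\le1}\frac{(1-t^2)^\gamma}{s-t},$$
so that $\tau(r)\le sr$ exactly when $r\ge\rho_s\kappa$. An $s$-spanner must keep almost all edges shorter than this, and needs only a negligible number of the others.

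**Theorem 2.** *Assume (1) and fix $s>1$. The least number of edges in an $s$-spanner of $G$ is $(1+o_P(1))E_n$, where*
$$E_n:=\binom n2\,p\;\mathbb P(r_{12}\le\rho_s\kappa).$$
*In particular, if $\lambda\gg\log^dn$, it is*
$$(1+o_P(1))\,\frac{\rho_s^d}{2\,d!}\;n\log^d(1/p).$$

Since $E_n\asymp n\min(\lambda,L^d)$, the conjecture of [10] fails for every sequence satisfying (1) and every fixed stretch. As $\varepsilon\to0$ we have $\rho_{1+\varepsilon}^d\asymp\varepsilon^{-(d-1)/2}$, so the lower bound of [10] has the right dependence on $\varepsilon$.

## 4 Tours

Let $T$ be the length of the shortest Hamilton cycle in $G$.

**Theorem 3.** *There is a constant $\beta_d\in(0,\infty)$, depending only on $d$, such that whenever $p\to0$ and $\lambda/\log n\to\infty$,*
$$T=(\beta_d+o_P(1))\,n^{1-1/d}p^{-1/d}.$$

This proves the conjecture of [9], and shows that the constant does not depend on the rate at which $p$ decreases.

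## 5 Discussion

Our results have the following limitations.

1. They are of first order. By analogy with [4], we expect $\alpha D_{12}$ to have a limit law after centering, but we have not proved this.
2. They require $p\to0$. For constant $p$ the graph is not locally a tree, and we do not know the leading constant for spanners.
3. The constant $\beta_d$ is defined through a limit on a Poisson tree, and is not explicit. Theorem 3 also leaves out the case $\lambda\asymp\log n$.

## 6 Proofs

Constants $c,C$ may change from line to line. They depend on $d$ and on the parameters that have been fixed, but not on $n,u,v,t$. We use freely that $G(n,p)$ contains independent copies of $G(n,p_j)$ whenever $\sum_jp_j\le p$.

### 6.1 Proof of Theorem 1

The definition of $\alpha$ and the first-order condition in (2) give
$$\tau(r)=tr+L/\alpha,\qquad \alpha(1-t^2)r=2\gamma tL. \tag{5}$$
The second identity implies $(1-t)r\le\gamma L/\alpha$. As $\gamma\le3/4$,
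$$\tau(r)-r\ge L/(4\alpha). \tag{6}$$

**Change of coordinates.** Let $\Lambda$ be the linear map that multiplies $e$ by $\alpha(1-t^2)$ and $e^\perp$ by $\alpha\sqrt{1-t^2}$. Its determinant is $A\lambda$, so that $\lambda\,dz=dy/A$ when $y=\Lambda z$. We have $\|z\|\le h\|y\|$, where
$$h:=\frac1{\alpha(1-t^2)}\le\frac{2(\kappa+r)}L\to0. \tag{7}$$
The inequality comes from the definition of $\alpha$ if $t\le1/2$, and from (5) otherwise.

Define the *cost* of a step $y=\Lambda z$ as $w(y):=\alpha(\|z\|-t\langle z,e\rangle)$, and the cost of a path as the sum over its steps. By (5), any path from 1 to 2 satisfies
$$\text{length}=\tau(r)+(\text{cost}-L)/\alpha. \tag{8}$$
In view of (6), assertion (3) follows if the minimum cost is $(1+o_P(1))L$.

Squaring shows that, for $a\ge0$,
$$w(y)\le a\iff\|y\|^2\le2ta\langle y,e\rangle+(1-t^2)a^2\iff y\in B(tae,a). \tag{9}$$
Consequently
$$\frac{\|y\|}2\le w(y)\le\frac{\|y\|}{1-t},\qquad\text{and}\qquad w(y)\le\frac{\|y\|^2}{\langle y,e\rangle}\quad\text{if }\langle y,e\rangle>0. \tag{10}$$
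Also, if $S$ fixes $e$ and multiplies $e^\perp$ by $\sigma\ge1$, then multiplying the middle inequality of (9) by $\sigma^2$ gives
$$w(Sy)\le\sigma^2w(y). \tag{11}$$

By (9), $\exp(-w)=\int_0^\infty \exp(-a)\mathbf 1_{B(tae,a)}\,da$. Hence $\exp(-w)/A$ is the density of
$$Y=R\,(te+U),$$
where $R\sim\mathrm{Gamma}(d+1)$, and $U$ is independent and uniform in the unit ball. The density in (4) is that of $\Lambda^{-1}Y$.

We have $w(Y)\sim\mathrm{Gamma}(d)$. The mean of $Y$ is $\mu:=(d+1)te$, and its covariance lies between $(d+1)I$ and $2(d+1)I$. By (5),
$$\Lambda(v-u)=(L/d)\,\mu. \tag{12}$$

**Claim 1.1.** *Let $g\ge0$ be bounded, with $I_g:=A^{-1}\int g<1$. Summing over the simple paths from 1 to 2, with steps $y_i=\Lambda z_i$,*
$$\mathbb E\sum_{\text{paths}}\prod_ig(y_i)\le\frac{p\,\|g\|_\infty}{1-I_g}.$$

There are at most $n^{k-1}$ possible paths with $k$ edges, each present with probability $p^k$. Bound the last factor by $\|g\|_\infty$ and integrate the other steps over $\mathbb R^d$. This gives $p\|g\|_\infty I_g^{k-1}$, and we sum over $k$.

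For $g=\exp(-(1+\delta)w)$ we have $I_g=(1+\delta)^{-d}$. By Markov's inequality, a path of cost at most $(1-\delta)L$ exists with probability $O(p^{\delta^2})$. This is the required lower bound. We turn to the upper bound.

**Claim 1.2.** *Let $Y_1,Y_2,\dots$ be independent copies of $Y$. There is $c_0=c_0(d)\in(0,1]$ such that, for $\delta>0$, $m\ge m_0(\delta)$, $a\ge\sqrt m$ and $\|y\|\le a$,*
$$\mathbb P\Big(\big\|y+\sum_{i\le m}(Y_i-\mu)\big\|\le a,\ \ \big|\sum_{i\le m}w(Y_i)-dm\big|\le\delta m\Big)\ge c_0.$$

The ball $B(-y,a)$ contains a ball of radius $\sqrt m$ centered within $\sqrt m$ of the origin. The central limit theorem holds uniformly in $t$, by the bounds on the covariance and the bounded third moments. So the first event has probability at least $2c_0$ for large $m$. The second has probability tending to one, by Chebyshev's inequality.

**Claim 1.3.** *For $\delta,\varepsilon\in(0,1)$ there is $C$ such that, for large $n$, with probability at least $1-\varepsilon$, some path from 1 to 2 has cost at most $(1+\delta)\exp(6\delta)L+C$, and all its edges have length at most $Ch$.*

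*Exploration.* Take $\sigma=\exp(3\delta)$ in (11), and work in the coordinates $S^{-1}\Lambda(x-u)$. A step $y$ then has true cost at most $\sigma^2w(y)$. By (12), vertices 1 and 2 are at $0$ and $(L/d)\mu$.

Initially only these two vertices are *discovered*. To *expand* a discovered vertex, we test its edges to $n'=\lceil n\exp(-\delta)\rceil$ undiscovered vertices. The neighbors found become discovered, and we reveal their positions and call them its children.

Edges are independent of positions. So each expansion independently produces $\mathrm{Bin}(n',p)$ children, uniform in $Q$, as long as $n'$ undiscovered vertices remain. Should they run out, we continue with fictitious vertices; we check below that whp this does not happen.

We only use positions within a bounded distance of the segment $[0,(L/d)\mu]$. By (7), these correspond to points of $Q$ for large $n$. There the children have constant intensity, between $\exp(2\delta)/A$ and $\sigma^d/A$.

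*Growth.* Fix $m\ge m_0(\delta)$ so large that $M:=\lceil\exp((d+\delta/2)m)\rceil$ satisfies $2M\le c_0\exp((d+\delta)m)$. For a constant $a\ge\sqrt m$ chosen below, let
$$B_i=B(2ae+im\mu,\,a),\qquad 0\le i\le J:=\lfloor L/(2dm)\rfloor-\lceil3a\rceil.$$

Given an unexpanded vertex in $B_i$, generate $m$ generations of its descendants, following only steps with $w\le(d+\delta)m$. Call a descendant in generation $m$ *admissible* if it lies in $B_{i+1}$ and its $m$ steps have $\sum w\le(d+\delta)m$. Let $Z$ be the number of admissible descendants.

The measure $dy/A$ is $\exp(w)$ times the law of $Y$, so Claim 1.2 gives
$$\mathbb EZ\ge\exp(2\delta m)\exp((d-\delta)m)\,c_0\ge2M.$$
Also, $Z$ is at most the size of generation $m$ in a branching process with binomial offspring of bounded mean. Hence $\mathbb EZ^2\le C_1$, where $C_1$ does not depend on $a$.

Let $N_i=N_0M^i$. By Chebyshev's inequality, $N_i$ unexpanded vertices in $B_i$ have at least $N_{i+1}$ admissible descendants, except with probability $C_1/N_i$. We keep exactly $N_{i+1}$ of them.

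Choose $N_0$ so that $\sum_iC_1/N_i\le\varepsilon/6$. Then choose $a$ so that vertex 1 has at least $N_0$ children in $B_0$ with probability at least $1-\varepsilon/6$. Carry out the mirror construction from vertex 2, with reversed steps and the balls $B_i'=(L/d)\mu-B_i$. With probability at least $1-2\varepsilon/3$, we obtain $N_J$ unexpanded vertices in each of $B_J$ and $B_J'$.

*Connection.* The choice of $M$ and $J$ gives
$$c\,p^{-1/2-\delta/(4d)}\le N_J\le N_0\,p^{-3/4}.$$
The expected number of expansions is $O(N_J)$. So the expected number of discovered vertices is $O(\lambda p^{-3/4})=o(n)$, and whp no fictitious vertex is needed. No pair between the two final sets has been tested, and $pN_J^2\to\infty$. So whp an edge joins them.

By (10), the first and last steps of the resulting path have $w\le9a$. The connecting step $y$ has bounded norm, and if $t\ge1/2$ then
$$\langle y,e\rangle\ge(L/d-2Jm)\|\mu\|-6a\ge3a.$$
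So (10) bounds $w(y)$ by a constant, whatever the value of $t$. The remaining steps have $\sum w\le2J(d+\delta)m\le(1+\delta)L$. All steps have bounded norm, so all edges have length at most $Ch$. This proves the claim, and with it (3).

**The edges of the shortest path.** Suppose that $|\varphi|\le C(1+w)$ and $\mathbb E\varphi(Y)\le-\varepsilon$. For small $\xi>0$, put $\zeta=\xi\varepsilon/(2d)$ and $g=\exp(-(1-\zeta)w+\xi\varphi)$. Then $g$ is bounded, and
$$I_g=\mathbb E\exp(\zeta w(Y)+\xi\varphi(Y))\le1-\xi\varepsilon/2+O(\xi^2).$$
Fix $\xi$ so that the right-hand side is less than 1.

A path with cost at most $(1+\zeta)L$ and $\sum\varphi(y_i)\ge0$ has $\prod g(y_i)\ge p^{1-\zeta^2}$. By Claim 1.1, such a path exists with probability $O(p^{\zeta^2})$. So whp the shortest path has $\sum\varphi(y_i)<0$. We obtain (4) by taking
$$\varphi=\pm(w-d)-\varepsilon\qquad\text{and}\qquad\varphi=\pm\big(f_n\circ\Lambda^{-1}-\mathbb Ef_n(\Lambda^{-1}Y)\big)-\varepsilon.\qquad∎$$

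### 6.2 Proof of Corollary 1

Fix a small $\eta>0$. Take independent graphs $G',G''\subset G$ with edge probabilities $(1-\eta)p$ and $\eta p$. The function $\tau'$ associated with $G'$ is 1-Lipschitz, and $\tau'\le\tau+O(\eta)$.

Call a pair *bad* if its distance in $G'$ exceeds $\tau'(r_{ij})+\eta$. By Theorem 1, the expected number of bad pairs is $o(n^2)$. So whp all but $o(n)$ vertices belong to $o(n)$ bad pairs; call these vertices *regular*. Also, whp every ball of radius $\eta$ centered in $Q$ contains at least $cn$ points.

Now reveal $G''$. Except with probability $O(n^2\exp(-c\lambda))=o(1)$, the following hold.

- Every $i$ has a regular neighbor $i'$ within distance $\eta$.
- For every regular $i'$, every $j$ has a neighbor $j'$ within distance $\eta$ such that $i'j'$ is not bad.

Then $D_{ij}\le\tau'(r_{ij})+5\eta$ for all $i,j$, which gives the upper bounds.

For the lower bound, whp a positive proportion of the pairs have $r_{ij}>\sqrt d-\eta$. By Theorem 1, whp all but $o(n^2)$ pairs have $D_{ij}\ge\tau(r_{ij})-\eta$. ∎

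### 6.3 Proof of Theorem 2

Write $\rho=\rho_s$ and $F(r)=\mathbb P(r_{12}\le r)\asymp\min(1,r^d)$. The density of $x_1-x_2$ decreases along rays, so $F(br)\le b^dF(r)$ for $b\ge1$.

Given $r_{12}\le r$, each of $x_1,x_2$ has density bounded by a constant depending only on $d$. This has two consequences for the edges of length at most $r$. Their number has variance $O(E+E^2/n)$, where $E$ is its mean. And those with an endpoint within $\eta$ of $\partial Q$ make up a fraction $O(\eta)$ of that mean, so we may apply Theorem 1 when counting them.

Fix $\delta\in(0,1)$.

**Lower bound.** If $r\le(1-\delta)\rho\kappa$, then evaluating (2) at the $t$ that defines $\rho$ gives $\tau(r)\ge sr+(s-1)\delta r$. Theorem 1 remains true for $G$ with the edge $12$ deleted, since that edge is absent whp.

So, in expectation, all but $o(E_n)$ of the edges of length at most $(1-\delta)\rho\kappa$ have no alternative route of stretch at most $s$. These edges belong to every $s$-spanner. By Chebyshev's inequality, their number is at least $((1-\delta)^d-o_P(1))E_n$.

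**Upper bound.** Start with all edges of length at most $(1+\delta)\rho\kappa$. There are at most $((1+\delta)^d+o_P(1))E_n$ of them. Then apply the greedy rule of [2]: go through the other edges by increasing length, and add $ij$ if the current distance from $i$ to $j$ exceeds $sr_{ij}$. The result is an $s$-spanner. To count the added edges, fix a large $K\ge\max(1,2\rho)$.

If $(1+\delta)\rho\kappa<r\le K\kappa$, then
$$\tau(r)\le sr-\frac{(s-1)\delta}{1+\delta}\,r,$$
and $h=o(\kappa)$ by (7). Apply Claim 1.3 with small enough parameters, together with (8) and the bound $L/\alpha\le\tau(r)$. It shows that whp the endpoints of such an edge are joined by a path of length at most $sr$ made of starting edges. So $o(E_n)$ of these edges are added, in expectation.

Edges longer than $K\kappa$ exist only if $\kappa\le\sqrt d$, in which case $E_n\asymp nL^d$. For these we need a tail bound.

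**Claim 2.1.** *If $Np\ge40$ and $p$ is small, two given vertices of $G(N,p)$ are joined by a path of at most $4L$ edges, except with probability $C\exp(-Np/32)$.*

Let $k=\lceil\log_2(1/p)\rceil$. From each of the two vertices, grow disjoint layers of sizes $1,2,\dots,2^k$, each consisting of neighbors of the previous layer. They use at most $8/p\le N/2$ vertices.

A layer of size $m\le1/p$ has a binomial number of unused neighbors, with mean at least $mNp/4$. This number is less than $2m$ with probability at most $\exp(-mNp/32)$. At the end, each unused vertex is adjacent to both last layers with probability at least $1/3$, independently. As $2k+2\le4L$, the claim follows.

Now consider the edges with length in $(R,2R]$, where $R=2^iK\kappa\le\sqrt d$ and $i\ge0$. We use a clustering argument in the manner of [7]. Let $\eta=(s-1)/(16s\sqrt d)$ and $b=\eta R/L$. Partition $Q$ into congruent cubes with side in $[b/2,b]$. Call a vertex *good* if, inside its cube, it is within $4L$ edges of the vertex of smallest index.

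Two good vertices in one cube are joined by a path of length at most $8\sqrt d\,\eta R$, whose edges are shorter than $R$. By the time the present edges are examined, their distance in the spanner is thus at most $8s\sqrt d\,\eta R=(s-1)R/2$.

So, once an edge of this class with good endpoints has been added between two cubes, no later one is added between the same cubes. The number of added edges with good endpoints is therefore at most
$$Cb^{-d}(R/b)^d\le C\lambda L^d(\kappa/R)^d.$$

Next, condition on the presence of an edge of this class and on the positions of its endpoints, which lie in different cubes. We have $\lambda(b/2)^d=c(R/\kappa)^d$. Apply Chernoff's bound to the number of vertices in a cube, and then Claim 2.1. For large $K$, an endpoint fails to be good with probability at most $C\exp(-c(R/\kappa)^d)$. The class has at most $CnL^d(R/\kappa)^d$ edges on average.

Summing over $i$, the expected number of added edges longer than $K\kappa$ is at most
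$$C\lambda L^d+CnL^d\sum_{i\ge0}(2^iK)^d\exp(-c(2^iK)^d),$$
with $c,C$ independent of $K$. The first term is $o(nL^d)$. We conclude by letting $n\to\infty$, then $K\to\infty$, then $\delta\to0$. ∎

### 6.4 Proof of Theorem 3

In this proof all lengths are multiplied by $\lambda^{1/d}$. Edges then have length at most $\Delta:=\sqrt d\,\lambda^{1/d}$, and we must show that $T/n$ converges. We use the diluted relaxation of Wästlund [15]. For $\theta>0$, let
$$Z_\theta:=\min_H\{\mathrm{length}(H)+\theta(n-|H|)\},$$
where $H$ ranges over sets of edges of $G$ with maximum degree at most 2. Clearly $T\ge Z_\theta$. We may restrict $H$ to the graph $G_\theta$ of edges of length at most $\theta$.

**Claim 3.1.** *Under (1), $Z_\theta/n$ converges in probability to a constant $b(\theta)>0$ that depends only on $d$ and $\theta$.*

We use local convergence [1]. Explore $G_\theta$ to a fixed depth from vertices 1 and 2, as in Claim 1.3 but testing all undiscovered vertices. Whp only $o(n)$ vertices are discovered, the boundary of $Q$ is not approached, and no untested pair within the explored neighborhoods is an edge.

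So the two neighborhoods converge in total variation to independent trees. In these trees, the lengths of the edges from a vertex to its children form a Poisson process of intensity $d\nu_dx^{d-1}$ on $[0,\theta]$. In particular, any family of vertex-disjoint cycles in $G_\theta$ has $o_P(n)$ members.

Give an edge $ij$ of length $\ell_{ij}$ the weight $\omega_{ij}=\theta-\ell_{ij}$. Then $\theta n-Z_\theta$ is the maximum weight of an admissible $H$. Let $V$ be the value of the linear relaxation, in which edges take values in $[0,1]$.

At an extreme point, the fractional edges are no more numerous than the tight degree constraints involving them, and each such constraint involves at least two of them. So they form disjoint cycles, along which consecutive values add up to 1. Rounding loses at most $\theta$ per cycle, and hence $\theta n-Z_\theta=V+o_P(n)$.

Such linear programs can be approximated locally [12]; here is a direct argument. By duality,
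$$V=\min_{y\in[0,\theta]^n}\Phi(y),\qquad\Phi(y)=2\sum_iy_i+\sum_{ij\in G_\theta}(\omega_{ij}-y_i-y_j)_+.$$
Run projected subgradient descent from $y^0=0$ with step size $k^{-1/2}$, using the subgradient with coordinates $2-\#\{j:\omega_{ij}>y_i+y_j\}$. The usual telescoping bound gives
$$0\le\frac1k\sum_{l<k}\Phi(y^l)-V\le\frac{\theta^2n+\sum_i(2+\deg i)^2}{2\sqrt k},$$
with degrees taken in $G_\theta$. The right-hand side has mean $O(n/\sqrt k)$.

Each $\Phi(y^l)$ is a sum over $i$ of a function of the neighborhood of $i$ of depth $l+1$, bounded by $\theta(2+\deg i)$. The degrees have bounded moments of every order. By local convergence and Chebyshev's inequality, $\Phi(y^l)/n$ tends to a constant determined by the tree. Letting $k\to\infty$ proves convergence. The limit is positive because a positive fraction of the vertices are isolated in $G_\theta$.

Set $\beta_d:=\sup_\theta b(\theta)$. Since $T\ge Z_\theta$ for every $\theta$, it remains to prove finiteness and the upper bound. We do so by patching, a strategy used in other models by Karp [11] and Frieze [8].

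**Claim 3.2.** *Assume that $\lambda/\log n\to\infty$, and fix $\varepsilon\in(0,1]$ and $\delta\in(0,1/3]$. Fix the points and a cover of the vertices by at most $\varepsilon n$ disjoint paths. After adding an independent $G(n,3\delta p)$, there is whp a Hamilton cycle whose length exceeds that of the paths by at most $X+o(n)$, where $X\ge0$ and $\mathbb EX\le C_d\,\delta^{-1/d}\varepsilon^{1-1/d}n$.*

We use one independent copy of $G(n,\delta p)$ in each of three steps.

*Step 1: merging nearby paths.* For $0\le j<J:=\lceil\frac34\log_2\lambda\rceil$, round $j$ uses fresh edges with probability $p_j=\delta p/(2(j+1)^2)$. Divide $Q$ into $m_j^d$ congruent cubes, where $m_j=\lfloor(2^{-j}\varepsilon np_j)^{1/d}\rfloor$, which is at least 1 for large $n$.

Mark one endpoint of each of the $N_j$ current paths. In each cube, repeatedly remove a marked vertex and, if it has a marked neighbor there, join the two and remove that neighbor too. With $l$ candidates left, this fails with probability $(1-p_j)^l$. So there are at most $1/p_j$ failures per cube on average, and
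$$\mathbb EN_{j+1}\le\tfrac12\big(\mathbb EN_j+2^{-j}\varepsilon n\big),\qquad\text{whence}\qquad\mathbb EN_j\le(j+1)2^{-j}\varepsilon n.$$
The added length $X$ satisfies $\mathbb EX\le\sum_j\mathbb EN_j\,\Delta/m_j$. Since $d\ge2$, this gives the stated bound.

*Step 2: a cycle with few missing edges.* Whp $N_J\le N:=\lceil n\lambda^{-2/3}\rceil$. Delete edges to get exactly $N$ paths, and orient them.

We can couple the second graph with a bipartite graph on $[N]\times[N]$ having independent edges of probability $\delta p/2$, so that each edge $(a,a')$ with $a\ne a'$ gives an edge from the end of path $a$ to the start of path $a'$. This is possible because a pair of vertices corresponds to at most two pairs $(a,a')$.

Suppose that the maximum matching has size at most $N-k$, where $k=\lceil\lambda^{-3}N\rceil$. By König's theorem, there are sets on the two sides with total size $N+k$ and no edge between them. The smaller has some size $l\ge k$. The larger has size at least $N/2$, and its complement has fewer than $l$ elements. The probability of this is at most
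$$2\sum_{l\ge k}(3N/l)^{2l}\exp(-\delta plN/4)\le2\sum_{l\ge1}\big(9\lambda^6\exp(-\delta\lambda^{1/3}/4)\big)^l\to0.$$

Complete a maximum matching to a permutation of $[N]$. By relabeling one side at random before choosing it, we may take this permutation to be uniform. So whp it has at most $\log^2n$ cycles.

Concatenate the paths along these cycles, one cycle after another. This gives a Hamilton cycle of the complete graph with at most $K:=\lceil\lambda^{-3}N+\log^2n\rceil$ edges missing from our graph. The added length is at most $N\Delta=o(n)$.

*Step 3: removing the missing edges.* We use Pósa's rotations [14], with the depth bound of [6]. Split the third graph into $G'=G(n,\delta p/2)$ and $K$ copies of $G(n,\delta p/(2K))$.

Whp every set $W$ with $|W|\le n/100$ has at least $6|W|$ neighbors in $G'$ outside $W$. Indeed, the failure probability is at most $\sum_{l\ge1}\exp(7l\log n-l\delta\lambda/4)=o(1)$.

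Delete a missing edge, to obtain a Hamilton path $P$, and fix one of its ends. A *rotation* adds an edge of $G'$ from the free end to a vertex $i$, and deletes the edge following $i$ on the path. Let $W_l$ be the set of free ends obtainable with at most $l$ rotations. Every edge deleted along the way has an endpoint in $W_l$.

Suppose that $i$ has a $G'$-neighbor in $W_l$, and that neither $i$ nor its $P$-neighbors are in $W_l$. Then the edges of $P$ at $i$ are intact, and rotating at $i$ puts a $P$-neighbor of $i$ in $W_{l+1}$. While $|W_l|\le n/100$ there are at least $4|W_l|$ such $i$, so $|W_{l+1}|\ge2|W_l|$.

Repeating this at the other end gives $cn^2$ pairs, each being the ends of a Hamilton path obtained by $O(\log n)$ rotations. A fresh copy of $G(n,\delta p/(2K))$ contains one of these pairs, except with probability $\exp(-c\delta pn^2/K)=o(1/n)$. We get a Hamilton cycle with fewer missing edges.

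After at most $K$ repetitions none is left. The added length is $O(K\Delta\log n)=o(n)$, and the claim is proved.

**Conclusion.** Applied to the cover by single vertices, with $\varepsilon=1$ and $\delta=1/3$, Claim 3.2 shows that $T/n$ is bounded in probability. So $\beta_d<\infty$.

Now fix small $\varepsilon,\delta>0$. Apply Claim 3.1 with $\theta=2\beta_d/\varepsilon$ to a subgraph with edge probability $(1-3\delta)p$, in its own unit of length. Its optimal set $H$ satisfies $n-|H|\le(\varepsilon/2+o_P(1))n$, and has $o_P(n)$ cycles.

Opening these cycles gives whp a cover by at most $\varepsilon n$ paths. In our unit, their total length is at most $((1-3\delta)^{-1/d}\beta_d+o_P(1))n$. By Claim 3.2,
$$T/n\le(1-3\delta)^{-1/d}\beta_d+X/n+o_P(1).$$
We let $\varepsilon\to0$ and then $\delta\to0$. ∎
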